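\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\intercal}

\begin{document}

\title{A short proof of the limit theorem for sample covariances of BEKK-ARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Pedersen and Wintenberger (2018) gives the joint limit of the sample covariances of a BEKK-ARCH process whose marginals may have different tail indices. We derive it from one coupling inequality, which shows that the characteristic functions of the partial sums nearly form a geometric progression. Gaussian and infinite-variance entries are treated together, with no point processes, mixing conditions, blocks or spectral theory. The variance condition on small values in the original theorem is not needed. An appendix shows that its assumption on the joint tails follows from its assumption on the marginal tails.
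\end{abstract}

\emph{AMS 2020 subject classifications:} 60F05, 60G70, 60G10, 60H25.

\emph{Keywords and phrases:} Multivariate ARCH, stochastic recurrence equations, sample covariances, stable laws, coupling, regular variation.

\section{Introduction}

This paper concerns the sample covariance matrix of the BEKK-ARCH process of Engle and Kroner (1995),
\[
X_t=H_t^{1/2}Z_t,\qquad H_t=C+\sum_{\ell=1}^lA_\ell X_{t-1}X_{t-1}^\tr A_\ell^\tr .
\]
Here the $Z_t$ are i.i.d.\ $N(0,I_d)$, the matrix $C$ is positive definite, and $A_1,\dots,A_l$ are real $d\times d$ matrices. Pedersen and Wintenberger (2018), henceforth PW, observed that this Markov chain has the same transition kernel as
\begin{equation}\label{sre}
X_t=M_tX_{t-1}+Q_t,\qquad M_t=\sum_{\ell=1}^l\xi_{\ell t}A_\ell ,
\end{equation}
where all the variables $\xi_{\ell t}\sim N(0,1)$ and $Q_t\sim N(0,C)$ are independent. We work with \eqref{sre} throughout.

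The main result of PW, their Theorem 4.2, states that the entries of the sample covariance matrix converge jointly to stable limits, each at its own rate. Their argument builds a tail chain, verifies mixing and anti-clustering, proves convergence of point processes, and then sums the points as in Davis and Mikosch (1998). The last step needs an extra variance condition on small values. PW check that condition for diagonal models, using a drift condition of Mikosch and Wintenberger (2013).

Two other methods give stable limits for such recursions when there is a single tail index. One uses spectral perturbation of Fourier operators; see Mirek (2011), Damek et al.\ (2013) and Gao et al.\ (2015). The other, which is closest to ours, is due to Jakubowski (1997) and Bartkiewicz et al.\ (2011). Matsui et al.\ (2023) develop it further and check its conditions by coupling. It already avoids the condition on small values. It applies to indices below two, and it needs a block length for which both a mixing and an anti-clustering condition hold.

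From the second method we borrow the idea of studying the differences $\phi_{k+1}-\phi_k$, where $\phi_k$ is the characteristic function of the first $k$ normalized terms. We do not form blocks, but show directly that
\[
\phi_{k+1}\approx(1+\Psi/n)\,\phi_k,\qquad\text{and hence}\qquad \phi_n\to e^{\Psi}.
\]
This resembles the differential equation used by Tikhomirov (1980) for the central limit theorem. The error is controlled by geometric moment contraction in the sense of Wu and Shao (2004). What makes the proof short is the choice of moment. An entry normalized by $n^{-1/\beta}$ is estimated at order $\beta/2$, so every entry, Gaussian or not, contributes the same factor $n^{-1/2}$.

Section \ref{sec:stat} proves the coupling inequality, Section \ref{sec:vsrv} recalls the tail assumption, and Section \ref{sec:cov} states and proves the theorem. Section \ref{sec:end} concludes. The appendix shows that the joint tail assumption is redundant, and is not used in Section \ref{sec:cov}'s proof.

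Notation: $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $\|\cdot\|_q$ the $L^q$ norm. We put $\Pi_t=M_t\cdots M_1$. The constants $K<\infty$ and $\rho\in(0,1)$ may change from line to line. Unless stated otherwise they do not depend on $n,k,m,t$ or $r$.

\section{Stationary solution and coupling}\label{sec:stat}

\subsection{Existence and geometric ergodicity}

As in PW, we assume that for some $p>0$,
\begin{equation}\label{contr}
\E\|\Pi_t\|^p\le K\rho^t,\qquad t\ge0.
\end{equation}
By Jensen's inequality we may take $p\le1$. The series
\begin{equation}\label{series}
X_t=\sum_{s\ge0}M_t\cdots M_{t-s+1}Q_{t-s}
\end{equation}
then converges almost surely, has a finite $p$th moment, and is the stationary solution of \eqref{sre}. From now on $(X_t)$ denotes this solution. Given the sequence $M=(M_t)$, it is a centered Gaussian process.

\begin{rem}
Theorem 2.1 of PW, which we do not need, also has a quick proof. Suppose $\E\log\|\Pi_{t_0}\|<0$ for some $t_0$. Since $(x^p-1)/p\downarrow\log x$ as $p\downarrow0$, we have $\E\|\Pi_{t_0}\|^p<1$ for small $p$, and submultiplicativity gives \eqref{contr}. Given $M$, the chains started at $x$ and $y$ have Gaussian laws at time $t\geq1$, with means $\Pi_tx$ and $\Pi_ty$ and a common covariance matrix that dominates $C$. Their total variation distance is at most $1\wedge K|\Pi_t(x-y)|$. Integrating over $M$, and over $y$ with the stationary law, gives geometric ergodicity with the bound $K\rho^t(1+|x|^p)$.
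\end{rem}

\subsection{The coupling inequality}

PW impose the following condition on the marginals.
\begin{description}
\item[Condition M] For $1\le i\le d$ there are $\alpha_i,c_i>0$ with $\P(|X_{0,i}|>x)\sim c_ix^{-\alpha_i}$ as $x\to\infty$.
\end{description}
Define $\alpha_{ij}$ and $\beta_{ij}$ by
\[
1/\alpha_{ij}=1/\alpha_i+1/\alpha_j,\qquad \beta_{ij}=\alpha_{ij}\wedge2 .
\]
To keep light coordinates apart from heavy ones, consider the linear space
\[
\mathcal V_i=\Big\{u\in\R^d:\ \sup_{x>0}x^{\alpha_i}\P(|u^\tr X_0|>x)<\infty\Big\}.
\]
It contains the $i$th unit vector $e_i$. Let $P_i$ be the orthogonal projection onto $\mathcal V_i$, and put $R(x)=1+\sum_i|P_ix|^{\alpha_i}$. Expanding $P_iX_0$ in an orthonormal basis of $\mathcal V_i$, we see that
\begin{equation}\label{R}
|x_i|^{\alpha_i}\le R(x),\qquad \P(R(X_0)>r)\le K/r,\quad r>0.
\end{equation}

Let $X_0'$ be a copy of $X_0$ that is independent of everything else, and set $X_t'=M_tX_{t-1}'+Q_t$ for $t\ge1$. The chain $(X_t')_{t\ge0}$ is stationary and independent of $X_0$.

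\begin{lem}\label{lem:coupling}
Under \eqref{contr} and Condition M, for all $i,j$ and $t\ge1$,
\[
\E\Big[\,|X_{t,i}X_{t,j}-X'_{t,i}X'_{t,j}|^{\beta_{ij}/2}\ \Big|\ X_0\Big]\le K\rho^tR(X_0)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $u\in\mathcal V_i$. Given $X_0$, the variable $u^\tr X_1$ is centered normal with standard deviation at least $|u^\tr A_\ell X_0|$. Hence $\P(|u^\tr A_\ell X_0|>x)\le K\P(|u^\tr X_1|>x)$, so $A_\ell^\tr u\in\mathcal V_i$. It follows that
\begin{equation}\label{inv}
P_i\Pi_t=P_i\Pi_tP_i .
\end{equation}
Given $M$, the variable $u^\tr X_t$ is centered normal with variance at least $u^\tr\Pi_tC\Pi_t^\tr u$, the contribution of $Q_0$ in \eqref{series}. Therefore $\E|\Pi_t^\tr u|^q\le K\E|u^\tr X_0|^q<\infty$ for $0<q<\alpha_i$, which shows that $\sup_t\E\|P_i\Pi_t\|^q<\infty$. Interpolating with \eqref{contr} by H\"older's inequality, we get
\begin{equation}\label{decay}
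\E\|P_i\Pi_t\|^q\le K\rho^t,\qquad 0<q<\alpha_i,
\end{equation}
where $K$ and $\rho$ depend on $q$.

By \eqref{inv}, the difference $\delta_i=X_{t,i}-X_{t,i}'$ equals $e_i^\tr P_i\Pi_tP_i(X_0-X_0')$. As $\Pi_t$, $X_0$ and $X_0'$ are independent, \eqref{R} and \eqref{decay} give
\[
\E\big[|\delta_i|^{\alpha_i/2}\mid X_0\big]\le K\rho^tR(X_0)^{1/2},\qquad
\E\big[|X'_{t,i}|^{\alpha_i/2}\mid X_0\big]\le K .
\]
Now $X_{t,i}X_{t,j}-X'_{t,i}X'_{t,j}=\delta_iX'_{t,j}+X'_{t,i}\delta_j+\delta_i\delta_j$. Apply H\"older's inequality to each term, with $2/\alpha_{ij}=2/\alpha_i+2/\alpha_j$. This proves the claim with exponent $\alpha_{ij}/2$. Since $R\ge1$, Jensen's inequality lowers the exponent to $\beta_{ij}/2$.
\end{proof}

\section{Vector scaling regular variation}\label{sec:vsrv}

Put $D_r=\mathrm{diag}(r^{-1/\alpha_1},\dots,r^{-1/\alpha_d})$ and $\|x\|_\alpha=\max_ic_i^{-1}|x_i|^{\alpha_i}$. The following is Definition 3.1 of PW, with their constant factors $c_i^{-1/\alpha_i}$ absorbed into the limit.

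\begin{dfn}\label{def}
A stationary process satisfying Condition M is \emph{vector scaling regularly varying} (VSRV) if, for each $k\ge0$, the law of $(D_rX_0,\dots,D_rX_k)$ given $\|X_0\|_\alpha>r$ converges as $r\to\infty$ to that of a vector $(Y_0,\dots,Y_k)$, where $Y_0$ has non-degenerate marginals.
\end{dfn}

Since $\P(\|X_0\|_\alpha>r)$ is of exact order $1/r$, the variable $\|Y_0\|_\alpha$ is standard Pareto. By Theorem 2.1 of Basrak and Segers (2009), a stationary process has conditional limits of this kind, under the usual scalar normalization, if and only if all its finite-dimensional laws are regularly varying. Apply this to the process with coordinates $c_i^{-1}\mathrm{sign}(X_{t,i})|X_{t,i}|^{\alpha_i}$, whose marginal tails are asymptotic to $1/r$. Under Condition M, the definition then takes the following form.
\begin{description}
\item[Condition RV] For each $k\ge1$ and each bounded Lipschitz function $F$ on $\R^{dk}$ that vanishes near the origin, $r\,\E F(D_rX_1,\dots,D_rX_k)$ converges as $r\to\infty$.
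\end{description}

\begin{rem}\label{rem:reading}
PW phrase their hypothesis as the existence of $Y_0$ in Definition \ref{def}. We take this to mean that the definition is met. It could also be read as a condition on the law of $X_0$ alone. The usual tail chain argument passes from $X_0$ to the process when $(A_\ell)_{ij}=0$ for all $\ell$ and all $\alpha_i>\alpha_j$; see Mentemeier and Wintenberger (2022, Section 3.4). Theorem \ref{thm:auto} shows, for arbitrary $A_\ell$, that Conditions M and \eqref{contr} already imply Condition RV. The theorem below therefore holds under either reading.
\end{rem}

\section{Sample covariances}\label{sec:cov}

Let $\Gamma_n=n^{-1}\sum_{t=1}^nX_tX_t^\tr$. Put $\gamma_{ij}=\E[X_{0,i}X_{0,j}]$ if $\alpha_{ij}>1$, and $\gamma_{ij}=0$ otherwise. The next result is Theorem 4.2 of PW without its variance condition. The normalization $n^{1-1/\beta_{ij}}$ equals their $\sqrt n\wedge n^{1-1/\alpha_{ij}}$.

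\begin{thm}\label{thm:main}
Suppose that \eqref{contr} holds, that $(X_t)$ is VSRV, and that $\alpha_{ij}\notin\{1,2\}$ for all $i,j$. Then
\[
\Big(n^{1-1/\beta_{ij}}\big((\Gamma_n)_{ij}-\gamma_{ij}\big)\Big)_{1\le j\le i\le d}\ \stackrel{d}{\to}\ S,\qquad n\to\infty .
\]
Each $S_{ij}$ is strictly $\beta_{ij}$-stable, possibly zero, and each $S_{ii}$ is non-degenerate.
\end{thm}

Fix real numbers $\theta=(\theta_{ij})_{j\le i}$, on which the constants may now depend. For real $n\ge1$ define
\[
f_n(x)=\sum_{j\le i}\theta_{ij}\,n^{-1/\beta_{ij}}(x_ix_j-\gamma_{ij}),\qquad
T_k=\sum_{t=1}^kf_n(X_t),\qquad \phi_k=\E e^{\ii T_k}.
\]
We suppress the dependence of $T_k$ and $\phi_k$ on $n$. For integer $n$, the number $\phi_n$ is the characteristic function at $\theta$ of the vector in the theorem.

Split $f_n=f_n^{\rm h}+f_n^{\rm g}$ into the heavy terms, with $\alpha_{ij}<2$, and the Gaussian terms, with $\alpha_{ij}>2$. Choose $0<b<1/2<a$ such that $a+b>1$ and no $1/\alpha_{ij}$ lies in $(b,a)$. By \eqref{R} we have $|x_ix_j-\gamma_{ij}|\le KR(x)^{1/\alpha_{ij}}$, and so
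\begin{equation}\label{size}
|e^{\ii f_n^{\rm h}}-1|\le K\big(1\wedge(R/n)^a\big),\qquad |f_n^{\rm g}|\le Kn^{-1/2}R^b .
\end{equation}
We also use an elementary bound, obtained by integrating the tail. If $W\ge0$ and $\P(W>r)\le K/r$ for all $r>0$, then
\begin{equation}\label{trunc}
\E\big[(W/n)^s\wedge(W/n)^{s'}\big]\le K/n\qquad\text{for fixed }0\le s<1<s'.
\end{equation}

The first step is the classical computation for independent summands, applied to a sum of fixed length.

\begin{lem}\label{lem:finite}
For each fixed $m\ge0$, $n(\phi_m-1)$ has a finite limit as $n\to\infty$ through the reals.
\end{lem}

\begin{proof}
Let $m\ge1$, and let the constants depend on $m$. Write $T_m=T^{\rm h}+T^{\rm g}$ according to the splitting of $f_n$. Then
\[
\phi_m-1=(\E e^{\ii T^{\rm h}}-1)+(\E e^{\ii T^{\rm g}}-1)+\E\big[(e^{\ii T^{\rm h}}-1)(e^{\ii T^{\rm g}}-1)\big].
\]
With $W=\max_{1\le t\le m}R(X_t)$, the bounds \eqref{size} and \eqref{trunc} show that the last term has modulus at most
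\[
Kn^{b-1/2}\,\E\big[(W/n)^b\wedge(W/n)^{a+b}\big]=o(1/n).
\]
The variable $\sqrt n\,T^{\rm g}$ is centered, square integrable and free of $n$. Hence $n(\E e^{\ii T^{\rm g}}-1)$ tends to minus half its variance.

For the first term, put $y=(D_nX_1,\dots,D_nX_m)$ and
\[
G(y)=\sum_{t=1}^m\ \sum_{j\le i:\ \alpha_{ij}<2}\theta_{ij}\,y_{t,i}y_{t,j}.
\]
Let $L(y)$ be the part of this sum with $\alpha_{ij}>1$, and let $F=e^{\ii G}-1-\ii L$. Then $T^{\rm h}=G(y)-\kappa$, where $\kappa=\E L(y)=O(n^{-a})$. Consequently
\[
\E e^{\ii T^{\rm h}}=e^{-\ii\kappa}\big(1+\ii\kappa+\E F(y)\big)=1+e^{-\ii\kappa}\,\E F(y)+o(1/n).
\]
Put $z=\max_{t,i}|y_{t,i}|^{\alpha_i}$, so that $|y_{t,i}y_{t,j}|\le z^{1/\alpha_{ij}}$. Use $|F|\le G^2+|G-L|$ when $z\le1$, and $|F|\le2+|L|$ when $z>1$. This gives $|F|\le K(z^s\wedge z^{s'})$ for some $0\le s<1<s'$. Since $\P(z>v)\le K/(nv)$, the event $z\notin[\varepsilon,1/\varepsilon]$ contributes at most $K(\varepsilon^{s'-1}+\varepsilon^{1-s})$ to $n\E|F(y)|$, uniformly in $n$. Apply Condition RV to $F$ times a smooth cutoff, and let $\varepsilon\to0$. It follows that $n\E F(y)$ converges.
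\end{proof}

We may thus define $\Psi_m=\lim_{n\to\infty}n(\phi_{m+1}-\phi_m)$. The next lemma is the core of the proof.

\begin{lem}\label{lem:rec}
We have $\sup_{k\ge0}|\phi_{k+1}-\phi_k|\le K/n$ for large $n$, and for every $m\ge0$,
\begin{equation}\label{rec}
\limsup_{n\to\infty}\ \sup_{k\ge m}\ \big|n(\phi_{k+1}-\phi_k)-\Psi_m\phi_k\big|\le K\rho^m .
\end{equation}
\end{lem}

\begin{proof}
Let $U=e^{\ii f_n(X_0)}-1$. By stationarity,
\begin{equation}\label{diff}
\phi_{k+1}-\phi_k=\E[Ue^{\ii T_k}].
\end{equation}
From \eqref{size}, \eqref{trunc} and $b<1/2<a$ we obtain
\begin{equation}\label{U}
\|U\|_2\le Kn^{-1/2},\qquad \E\big[|U|R(X_0)^{1/2}\big]\le Kn^{-1/2}.
\end{equation}
Define $T_k'$ from the chain $(X_t')$ in the same way as $T_k$. Apply the inequality $|e^{\ii v}-1|\le2|v|^{\beta_{ij}/2}$ to each entry at each time. Since $(n^{-1/\beta_{ij}})^{\beta_{ij}/2}=n^{-1/2}$, Lemma \ref{lem:coupling} yields, for $k\ge m\ge0$,
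\begin{equation}\label{swap}
\E\Big[\,\big|e^{\ii(T_k-T_m)}-e^{\ii(T_k'-T_m')}\big|\ \Big|\ X_0\Big]\le K\rho^mn^{-1/2}R(X_0)^{1/2}.
\end{equation}
Put $w_k(x)=\E[e^{\ii T_k}\mid X_0=x]-\phi_k$. Then $\E w_k(X_0)=0$, and the case $m=0$ of \eqref{swap} gives $|w_k|\le Kn^{-1/2}R^{1/2}$. The right side of \eqref{diff} equals $(\phi_1-1)\phi_k+\E[Uw_k(X_0)]$. The first claim now follows from Lemma \ref{lem:finite} and \eqref{U}.

Let $k\ge m$. In \eqref{diff}, replace $X_t$ by $X_t'$ for $t>m$. By \eqref{swap} and \eqref{U}, the error is at most $K\rho^m/n$. Conditioning on both chains up to time $m$, we find that the new expectation is
\begin{align*}
\E\big[Ue^{\ii T_m}e^{\ii(T_k'-T_m')}\big]
&=\E\big[Ue^{\ii T_m}\big(\phi_{k-m}+w_{k-m}(X_m')\big)\big]\\
&=(\phi_{m+1}-\phi_m)\phi_{k-m}+\E\big[Uw_{k-m}(X_m')(e^{\ii T_m}-1)\big].
\end{align*}
We could subtract $1$ in the last term because $w_{k-m}(X_m')$ is centered and independent of $U$. By the same independence and H\"older's inequality, that term has modulus at most
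\[
\|U\|_{3/2}\,\|w_{k-m}(X_m')\|_{3/2}\,\|e^{\ii T_m}-1\|_3\le Kn^{-1}\|e^{\ii T_m}-1\|_3 .
\]
This is $o(1/n)$ uniformly in $k$, since $T_m\to0$ almost surely as $n\to\infty$. Finally, the first claim gives $|\phi_{k-m}-\phi_k|\le Km/n$, and \eqref{rec} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Convergence.} For fixed $k\ge m$ we have $\phi_k\to1$, so \eqref{rec} gives $|\Psi_k-\Psi_m|\le K\rho^m$. Hence $\Psi_m$ converges to a limit $\Psi=\Psi(\theta)$. Telescoping, we have for integer $n$
\[
\big|\phi_n-(1+\Psi/n)^n\big|\le e^{|\Psi|}\sum_{k=0}^{n-1}\big|\phi_{k+1}-(1+\Psi/n)\phi_k\big| .
\]
By Lemma \ref{lem:rec}, the terms with $k<m$ have a sum that tends to zero, and the other terms have a sum with upper limit at most $K\rho^m$. As $m$ is arbitrary, $\phi_n\to e^{\Psi}$.

\emph{Stability.} For $\lambda>0$, multiplying each $\theta_{ij}$ by $\lambda^{1/\beta_{ij}}$ has the same effect on $f_n$ as replacing $n$ by $n/\lambda$. It therefore multiplies each $\Psi_m$, and hence $\Psi$, by $\lambda$. When only $\theta_{ij}$ is non-zero, $\Psi$ is thus positively homogeneous of degree $\beta_{ij}$, and in particular continuous at zero. By L\'evy's continuity theorem, each entry converges in law to a strictly $\beta_{ij}$-stable variable. The vector of entries is then tight. Its characteristic function converges, so it converges in law.

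\emph{Non-degeneracy.} Fix $i$, put $b_n=n^{1/\beta_{ii}}$, and suppose that $S_{ii}$ is constant. Given $M$, the vector $(X_{1,i},\dots,X_{n,i})$ is centered Gaussian with some covariance matrix $\Sigma$. Hence
\[
\Big|\E\Big[e^{\ii b_n^{-1}\sum_{t=1}^nX_{t,i}^2}\ \Big|\ M\Big]\Big|
=\det\big(I+4b_n^{-2}\Sigma^2\big)^{-1/4}
\le\Big(1+4b_n^{-2}\sum_{t=1}^n\Sigma_{tt}^2\Big)^{-1/4}.
\]
The unconditional characteristic function tends to one in modulus, so $b_n^{-2}\sum_t\Sigma_{tt}^2\to0$ in probability. If $\beta_{ii}=2$, this contradicts $\Sigma_{tt}\ge C_{ii}>0$.

If $\beta_{ii}<2$, then $b_n=n^{2/\alpha_i}$. Let $N$ be the number of $t\in\{1,\dots,n\}$ with $X_{t,i}^2>b_n$. Markov's inequality gives $\P(N>0\mid M)\le3b_n^{-2}\sum_t\Sigma_{tt}^2$, so $\P(N>0)\to0$. On the other hand, $\E N\to c_i>0$. Moreover, $X_{0,i}^2>b_n$ implies $R(X_0)>n$, so Lemma \ref{lem:coupling} and Markov's inequality give
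\begin{align*}
\P(X_{0,i}^2>b_n,\,X_{t,i}^2>b_n)
&\le\P(X_{0,i}^2>b_n)\,\P\big((X'_{t,i})^2>b_n/2\big)\\
&\qquad+K\rho^tn^{-1/2}\,\E\big[R(X_0)^{1/2};\,R(X_0)>n\big]\\
&\le Kn^{-2}+K\rho^tn^{-1}.
\end{align*}
Summing over pairs of times gives $\E N^2\le K$. Thus $\P(N>0)\ge(\E N)^2/\E N^2$ stays away from zero, a contradiction.
\end{proof}

\begin{example}[\textbf{ID, Similarity and Diagonal BEKK-ARCH}]
PW study three classes of processes. In the first, $M_t$ has a density. In the other two, $l=1$ and $A_1$ is a multiple of an orthogonal matrix or is diagonal. For $1<\alpha_{ij}<2$, they verify their variance condition in the diagonal case and leave it open in the other two. Theorem \ref{thm:main} covers this range in all three classes. $\square$
\end{example}

\section{Concluding remarks}\label{sec:end}

The proof has three parts: a coupling inequality at half the critical moment, the limit for a sum of fixed length, and a scalar recurrence. Joint regular variation enters only through Lemma \ref{lem:finite}. The coupling also shows that the initial value is irrelevant. The proof of Lemma \ref{lem:coupling} works for any fixed $X_0=x$, so the unnormalized sums of the two chains differ by an almost surely convergent series. As in PW, Condition M remains an assumption, and the boundary cases $\alpha_{ij}\in\{1,2\}$ are excluded.

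\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\small
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\item Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011). Stable limits for sums of dependent infinite variance random variables. \emph{Probab. Theory Related Fields} 150, 337--372.
\item Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119, 1055--1080.
\item Choquet, G. and Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250, 799--801.
\item Damek, E. (2021). Stochastic recurrence equation with diagonal matrices. arXiv:2106.11243.
\item Damek, E., Mentemeier, S., Mirek, M. and Zienkiewicz, J. (2013). Convergence to stable laws for multidimensional stochastic recursions: the case of regular matrices. \emph{Potential Anal.} 38. arXiv:1105.0797.
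\item Davis, R. A. and Mikosch, T. (1998). The sample autocorrelations of heavy-tailed processes with applications to ARCH. \emph{Ann. Statist.} 26, 2049--2080.
\item Engle, R. F. and Kroner, K. F. (1995). Multivariate simultaneous generalized ARCH. \emph{Econometric Theory} 11, 122--150.
\item Gao, Z., Guivarc'h, Y. and Le Page, \'E. (2015). Stable laws and spectral gap properties for affine random walks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51. arXiv:1108.3146.
\item Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1, 126--166.
\item Jakubowski, A. (1997). Minimal conditions in $p$-stable limit theorems II. \emph{Stochastic Process. Appl.} 68, 1--20.
\item Matsui, M., Mikosch, T. and Wintenberger, O. (2023). Self-normalized partial sums of heavy-tailed time series. arXiv:2303.17221.
\item Matsui, M. and Pedersen, R. S. (2022). Characterization of the tail behavior of a class of BEKK processes: a stochastic recurrence equation approach. \emph{Econometric Theory} 38. arXiv:1902.08364.
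\item Mentemeier, S. and Wintenberger, O. (2022). Asymptotic independence ex machina: extreme value theory for the diagonal SRE model. \emph{J. Time Series Anal.} 43. arXiv:1907.10379.
\item Mikosch, T. and Wintenberger, O. (2013). Precise large deviations for dependent regularly varying sequences. \emph{Probab. Theory Related Fields} 156, 851--887.
\item Mirek, M. (2011). Heavy tail phenomenon and convergence to stable laws for iterated Lipschitz maps. \emph{Probab. Theory Related Fields} 151. arXiv:0907.2261.
\item Pedersen, R. S. and Wintenberger, O. (2018). On the tail behavior of a class of multivariate conditionally heteroskedastic processes. \emph{Extremes} 21, 261--284. Numbering follows arXiv:1701.05091, version dated October 20, 2017.
\item Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.
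\item Wu, W. B. and Shao, X. (2004). Limit theorems for iterated random functions. \emph{J. Appl. Probab.} 41, 425--436.
\end{list}

\appendix
\section{Appendix: the joint tail assumption is redundant}

This appendix justifies Remark \ref{rem:reading}.

\begin{thm}\label{thm:auto}
Under \eqref{contr} and Condition M, Condition RV holds.
\end{thm}

For diagonal recursions, joint regular variation and the asymptotic independence of blocks with different indices are due to Mentemeier and Wintenberger (2022) and Damek (2021). Matsui and Pedersen (2022) study the marginal tails of further BEKK models. Our argument compares $X_1$ with $M_1X_0$, as in Goldie (1991), and includes a step in the manner of Choquet and Deny (1960). It also uses the inequality of Anderson (1955): if $Z$ is a centered Gaussian vector and $\mathcal K$ is a symmetric convex set, then $\P(Z+y\in\mathcal K)\le\P(Z\in\mathcal K)$ for all $y$.

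Write $M_t=\eta_t\hat M_t$, where $\eta_t=(\sum_\ell\xi_{\ell t}^2)^{1/2}$. The matrix $\hat M_t$ is bounded and independent of $\eta_t$. Convergence of measures below means convergence of the integrals of bounded continuous functions that vanish near the origin.

\subsection{A single index}

\begin{lem}\label{lem:single}
Suppose that \eqref{contr} holds and that $\P(|X_0|>r)\le Kr^{-\alpha}$ for some $\alpha>0$ and all $r>0$. Then $r^\alpha\P(X_0/r\in\cdot)$ converges on $\R^d\setminus\{0\}$ as $r\to\infty$, possibly to zero.
\end{lem}

\begin{proof}
The tail bound makes the family relatively compact. Let $\mu$ be its limit along some sequence $r_k\to\infty$. Fix a norm $N$ on $\R^d$ and a non-decreasing Lipschitz function $h\not\equiv0$, with values in $[0,1]$, that vanishes on $[0,1]$. Put $F=h\circ N$, and for $d\times d$ matrices $B$ define
\[
\psi(B)=\E F(BX_0),\qquad \psi_k(B)=r_k^\alpha\psi(B/r_k),\qquad g(B)=\int F(Bx)\,\mu(dx).
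\]
These functions are non-negative, continuous and bounded by $K\|B\|^\alpha$. Also $\psi_k(B_k)\to g(B)$ whenever $B_k\to B$, so $\psi_k\to g$ locally uniformly.

\emph{Step 1: $\psi_k$ is superharmonic and $g$ is harmonic.} We have
\[
\psi_k(B)-\E\psi_k(BM_1)=r_k^\alpha\,\E\big[F(B(M_1X_0+Q_1)/r_k)-F(BM_1X_0/r_k)\big].
\]
This is non-negative by Anderson's inequality, applied given $M$ and $Q_1$. The same argument applies to $\psi$. For fixed $B$, the display is at most
\[
Kr_k^{\alpha-1}\,\E\big[|Q_1|;\ |X_1|+|Q_1|>r_k/K\big],
\]
which tends to zero by H\"older's inequality, since $Q_1$ has all moments. Dominated convergence gives $g(B)=\E g(BM_1)$.

\emph{Step 2: $g$ is homogeneous.} Let $p_\sigma$ be the $N(0,\sigma^2I)$ density on $\R^{lt}$. The product $M_1\cdots M_t$ is homogeneous of degree $t$ in $\xi=(\xi_{\ell s})\in\R^{lt}$. Iterating Step 1 therefore gives
\[
g(\sigma^tB)=\int g(BM_1\cdots M_t)\,p_\sigma(\xi)\,d\xi,\qquad\sigma>0.
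\]
We have $(p_\sigma p_{1/\sigma})^{1/2}=\kappa^{lt}p_\kappa$, where $\kappa^{-2}=(\sigma^2+\sigma^{-2})/2$. By the Cauchy--Schwarz inequality,
\[
\kappa^{lt}g(\kappa^tB)\le\big(g(\sigma^tB)\,g(\sigma^{-t}B)\big)^{1/2}.
\]
Take $\sigma=\lambda^{1/t}$ and let $t\to\infty$. Then $\kappa=1+O(t^{-2})$, and we obtain $g(B)^2\le g(\lambda B)g(B/\lambda)$ for all $B$ and $\lambda>0$. The continuous function $s\mapsto e^{-\alpha s}g(e^sB)$ is thus midpoint convex and bounded on $\R$, so it is constant. Hence $g(\lambda B)=\lambda^\alpha g(B)$.

\emph{Step 3: comparison.} Let $\|B\|\le1$, $B_t=BM_1\cdots M_t$ and $\tau=\inf\{t:\|B_t\|>1\}$. By \eqref{contr}, $B_t\to0$ almost surely. Step 1 and optional stopping give
\begin{equation}\label{stop}
g(B)=\E[g(B_\tau);\tau<\infty],\qquad \psi_k(B)\ge\E[\psi_k(B_\tau);\tau<\infty],
\end{equation}
and the inequality also holds for $\psi$. Since $X_0$ has a positive density, $\psi$ is positive on the unit sphere of matrices. It is non-decreasing along rays, so it is bounded away from zero outside the unit ball. It follows that $\P(\tau<\infty)\le K\psi(B)\le K\|B\|^\alpha$.

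Next we bound the overshoot. Condition on $\hat M_t$ and on the past, with $\tau\ge t$. Put $y=\|B_{t-1}\hat M_t\|^{-1}$, which is at least a constant $y_0>0$. Then $\|B_t\|=\eta_t/y$, and $\tau=t$ means $\eta_t>y$. The density of $\eta_t$ is proportional to $v^{l-1}e^{-v^2/2}$, so a change of variables gives
\[
\P(\eta_t>sy)\le s^le^{-(s^2-1)y_0^2/2}\,\P(\eta_t>y),\qquad s\ge1.
\]
Therefore $\E[\|B_\tau\|^{\alpha+1};\tau<\infty]\le K\P(\tau<\infty)\le K\|B\|^\alpha$.

Let $\varepsilon_k=\sup_{\|B'\|\ge1}|g(B')-\psi_k(B')|/\|B'\|^{\alpha+1}$. Then $\varepsilon_k\to0$, and \eqref{stop} yields $g(B)-\psi_k(B)\le K\varepsilon_k\|B\|^\alpha$ for $\|B\|\le1$. Take $B=(r_k/r)I$ with $r\ge r_k$. By Step 2, $r^\alpha\psi(I/r)\ge g(I)-K\varepsilon_k$. We conclude that
\[
\liminf_{r\to\infty}r^\alpha\,\E F(X_0/r)\ge\int F\,d\mu .
\]

\emph{Step 4: uniqueness.} The last inequality holds for every subsequential limit $\mu$, so all these limits give $F$ the same integral. Letting $h\uparrow1_{(1,\infty)}$, we see that they agree on $\mathcal K^c$ for every symmetric convex body $\mathcal K$. For another such body $\mathcal K_0$, they then agree on $\mathcal K\setminus\mathcal K_0=(\mathcal K\cap\mathcal K_0)^c\setminus\mathcal K^c$. These bodies form a $\pi$-system that generates the symmetric Borel sets. Each limit is symmetric because $X_0$ is, so the limits coincide outside every $\mathcal K_0$.
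\end{proof}

\subsection{Proof of Theorem \ref{thm:auto}}

By \eqref{inv}, $(P_iX_t)$ is a process of the form \eqref{sre} on $\mathcal V_i$, and it satisfies \eqref{contr}. Lemma \ref{lem:single} applies to it with $\alpha=\alpha_i$. We now show that for $\alpha_i\ne\alpha_j$,
\begin{equation}\label{indep}
r\,\P\big(|P_iX_0|^{\alpha_i}>r,\ |P_jX_0|^{\alpha_j}>r\big)\to0,\qquad r\to\infty.
\end{equation}
Write $X_t=\Pi_tX_0+X_t^0$, where $X_t^0$ has all moments, and put $\Xi_{t,i}=\|P_i\Pi_t\|^{\alpha_i}$. By \eqref{inv}, $|P_i\Pi_tX_0|^{\alpha_i}\le\Xi_{t,i}R(X_0)$. Stationarity and \eqref{R} show that, for each $t$, the upper limit in \eqref{indep} is at most $K\E[\Xi_{t,i}\wedge\Xi_{t,j}]$. Factor out $\eta_1\cdots\eta_t$ and apply the Cauchy--Schwarz inequality to what remains. This gives
\[
\E\big[(\Xi_{t,i}\Xi_{t,j})^{1/2}\big]\le\omega^t\big(\E\Xi_{t,i}\,\E\Xi_{t,j}\big)^{1/2},\qquad
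\omega=\frac{\E\eta_1^{(\alpha_i+\alpha_j)/2}}{(\E\eta_1^{\alpha_i}\,\E\eta_1^{\alpha_j})^{1/2}}<1 .
\]
Interpolate between \eqref{decay}, with $q$ close to $\alpha_i$, and $\E\|\Pi_t\|^{\alpha_i+1}\le K^t$. This shows that $\E\Xi_{t,i}=O(e^{\varepsilon t})$ for every $\varepsilon>0$, and likewise for $j$. Letting $t\to\infty$ proves \eqref{indep}.

The projection $P_i$ depends only on the value of $\alpha_i$. Let $V_r$ be the vector with one block $r^{-1/\alpha_i}P_iX_0$ for each distinct value. By Lemma \ref{lem:single} and \eqref{indep}, $r\P(V_r\in\cdot)$ converges to the sum of the limit measures of the blocks, each placed on its own factor. By \eqref{inv},
\[
(D_rX_1,\dots,D_rX_k)=\Lambda V_r+\zeta_r,\qquad \zeta_r=(D_rX_1^0,\dots,D_rX_k^0),
\]
where the random linear map $\Lambda$ is free of $r$, is independent of $X_0$, and has all moments.

Let $F$ be as in Condition RV, with $k$ fixed. Then $r\E[F(\Lambda V_r)\mid\Lambda]$ converges and is bounded by $K(1+\|\Lambda\|)^{\max_i\alpha_i}$. Hence $r\E F(\Lambda V_r)$ converges. Finally, for small $\varepsilon>0$,
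\[
r\,\E|F(\Lambda V_r+\zeta_r)-F(\Lambda V_r)|\le K\varepsilon+Kr\,\P(|\zeta_r|>\varepsilon),
\]
and the last term tends to zero because each $X_t^0$ has all moments. This proves Condition RV. \qed

\end{document}
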